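\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C_{\mathbb Q}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Q}{\mathbb Q^*_+}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Ergodicity of the positive rationals on the finite adeles
and the Bost--Connes uniqueness theorem by M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that for $\beta\in(0,1]$ the action of $\Q$ on the
finite adeles is ergodic with respect to the canonical measure $\mu_\beta$,
and that the Bost--Connes system has only one KMS$_\beta$-state. The
ingredients are M\"obius inversion, the alternating series estimate and the
divergence of the harmonic series.
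\end{abstract}

\bigskip

The C$^*$-dynamical system of Bost and Connes \cite{BC} has many equilibrium
states at each inverse temperature $\beta>1$ and only one for $0<\beta\le1$.
Through the work of Laca and Raeburn \cite{LR,L1,L2}, its equilibrium states
can be viewed as measures on the finite adeles that are rescaled by the
positive rationals. Neshveyev \cite{N1} proved directly that the canonical
such measure is ergodic for $\beta\le1$, and derived the uniqueness from this.
He builds an orthogonal system in $L^2$ out of Dirichlet characters, computes
on it the projections onto the functions invariant under finitely many primes,
and uses Dirichlet's theorem to find the limits of the resulting Euler
products. The simplest proof we know of is a refinement due to Laca, Larsen
and Neshveyev \cite[Theorem~2.1(ii)]{LLN}, written for all number fields. It
keeps the characters and the projections, but applies them to every rescaled
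measure. In place of Dirichlet's theorem it uses the monotonicity of the Euler
products in $\beta$ and the regularity of $L(s,\chi)$ at $s=1$ for nontrivial
$\chi$.

In this note we borrow from \cite{LLN} the idea of comparing $\beta$ with an
exponent $s>1$, and make the comparison on the measure itself. A one-line
identity then shows that two residue classes modulo $m$ having the same
greatest common divisor with $m$ differ in measure by at most $1/\zeta(s)$.
Uniqueness and ergodicity follow on letting $s$ tend to $1$. The proof needs
no Hilbert space, characters or Dirichlet $L$-functions, and no theorem on the
distribution of primes. The antecedents of the identity are described in
Remark~(i).

\bigskip

Put $\N=\{1,2,\dots\}$ and $\R=\prod_p\Z_p$, and let
$\A_f=\bigcup_{n\in\N}n^{-1}\R$ be the ring of finite adeles, on which $\Q$
acts by multiplication. We have $\R/m\R=\Z/m\Z$, and a finite Borel measure on
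$\R$ is determined by its values on the residue classes $a+m\R$ ($a\in\Z$,
$m\in\N$). For $\beta>0$ we consider the positive Borel measures $\mu$ on
$\A_f$ satisfying
\begin{equation}\label{scale}
\mu(\R)=1,\qquad \mu(qX)=q^{-\beta}\mu(X)\quad
\text{for all } q\in\Q \text{ and Borel } X\subset\A_f.
\end{equation}
Such a measure is determined by its restriction to $\R$. The canonical example
is $\mu_\beta=\bigotimes_p\mu_{\beta,p}$, where
\[
d\mu_{\beta,p}(y)=\frac{1-p^{-\beta}}{1-p^{-1}}\,|y|_p^{\beta-1}\,dy
\]
and $dy$ is the Haar measure on $\QQ_p$ giving $\Z_p$ mass one. It satisfies
\eqref{scale} because $\mu_{\beta,p}(\Z_p)=1$,
$\mu_{\beta,p}(qY)=|q|_p^\beta\mu_{\beta,p}(Y)$ and $\prod_p|q|_p=q^{-1}$.

\medskip\noindent
{\sc Proposition.} {\it Let $\beta\in(0,1]$. Then $\mu_\beta$ is the only
measure satisfying \eqref{scale}, and it is ergodic for the action of $\Q$ on
$\A_f$.}

\begin{proof}
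Let $\mu$ satisfy \eqref{scale}, and fix $s>1$. Writing $M$ for the M\"obius
function, define a function on $\R$ by
\[
h_s=\sum_{k\in\N}M(k)\,k^{\beta-s}\,\one_{k\R}.
\]
Since $\mu(k\R)=k^{-\beta}$, the series converges absolutely in $L^1(\R,\mu)$,
and hence absolutely almost everywhere. For squarefree $k$ we have
$k\R=\bigcap_{p\mid k}p\R$, so the sum factors over the primes. As $s>\beta$,
we get
\begin{equation}\label{weight}
h_s(x)=\prod_{p:\ x\in p\R}(1-p^{\beta-s})\ge0\quad\text{a.e.},\qquad
\int_\R h_s\,d\mu=\sum_{k\in\N}\frac{M(k)}{k^s}=\frac1{\zeta(s)}.
\end{equation}

For a bounded Borel function $f$ on $\R$ put
$f_s(x)=\sum_{n\in\N}n^{-s}f(nx)$. By \eqref{scale},
$\int_{k\R}f_s\,d\mu=k^{-\beta}\int_\R f_s(kx)\,d\mu(x)$. Therefore
\begin{equation}\label{identity}
\int_\R f_sh_s\,d\mu
=\sum_{k,n\in\N}\frac{M(k)}{(kn)^s}\int_\R f(knx)\,d\mu(x)
=\int_\R f\,d\mu,
\end{equation}
because the double series converges absolutely and $\sum_{k\mid N}M(k)=0$ for
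$N>1$. Together with \eqref{weight} this gives
\begin{equation}\label{bound}
\Big|\int_\R f\,d\mu\Big|\le\frac1{\zeta(s)}\,\sup_{x\in\R}|f_s(x)|.
\end{equation}

Now take $f=\one_{a+m\R}-\one_{b+m\R}$, where $a\not\equiv b\pmod m$ and
$\gcd(a,m)=\gcd(b,m)$. Given $x\in\R$, let $d$ be the greatest common divisor
of $m$ and the residue of $x$ modulo $m$. Then $d$ divides either both of
$a,b$ or neither. If it divides neither, $f(nx)=0$ for all $n$. If it divides
both, the solutions $n$ of the congruences $nx\equiv a$ and $nx\equiv b$
modulo $m$ form two distinct residue classes modulo $m/d$. These classes
interlace, so the nonzero terms of $\sum_nn^{-s}f(nx)$ alternate in sign, and
they decrease in absolute value. In both cases $|f_s(x)|\le1$, and
\eqref{bound} yields
\[
|\mu(a+m\R)-\mu(b+m\R)|\le\frac1{\zeta(s)}.
\]
Since $\zeta(s)\to\infty$ as $s\downarrow1$, we conclude that for fixed $m$
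the number $\mu(a+m\R)$ depends only on $\gcd(a,m)$.

This determines $\mu$. Indeed, for $d\mid m$, splitting $d\R$ into residue
classes modulo $m$ gives
\[
d^{-\beta}=\sum_{e:\ d\mid e\mid m}\varphi(m/e)\,\mu(e+m\R),
\]
where $\varphi$ is Euler's function. This triangular system has only one
solution $(\mu(e+m\R))_{e\mid m}$. So any two measures satisfying
\eqref{scale} agree on all residue classes, and $\mu=\mu_\beta$.

Finally, let $X\subset\A_f$ be a $\Q$-invariant Borel set with
$\mu_\beta(X)>0$. Then $\mu_\beta(X\cap\R)>0$, as
$X=\bigcup_nn^{-1}(X\cap\R)$. The measure
$Y\mapsto\mu_\beta(X\cap Y)/\mu_\beta(X\cap\R)$ satisfies \eqref{scale}, so it
equals $\mu_\beta$. Hence $\mu_\beta(\A_f\setminus X)=0$.
\end{proof}

The Bost--Connes algebra can be written as
$\C=\one_\R(C_0(\A_f)\rtimes\Q)\one_\R$ \cite{LR,L2}. Its dynamics is the
restriction of $\sigma_t(fu_q)=q^{it}fu_q$, where $f\in C_0(\A_f)$ and the
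unitaries $u_q$ implement the action.

\medskip\noindent
{\sc Corollary} \cite{BC}. {\it The system $(\C,\sigma)$ has exactly one
KMS$_\beta$-state for each $\beta\in(0,1]$.}

\begin{proof}
Let $E\colon\C\to C(\R)$ be the canonical conditional expectation. For every
$\beta>0$, the map $\mu\mapsto\int_\R E(\cdot)\,d\mu$ is a bijection from the
measures satisfying \eqref{scale} onto the KMS$_\beta$-states (\cite{L1}; see
also \cite[Proposition~1.1]{LLN}). By the Proposition there is exactly one
such measure when $\beta\le1$.
\end{proof}

\medskip\noindent
{\sc Remarks.}

\noindent (i) If $\beta>1$, one can take $s=\beta$ in \eqref{weight} and
\eqref{identity}. Then $h_s$ is the characteristic function of $\R^*$, and
\eqref{identity} is Laca's formula \cite{L1} recovering a low temperature
state from a measure on $\R^*$. The positivity in \eqref{weight} corresponds
to what Laca and Schulz \cite{LS}, working on the circle, call
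$s$-subconformality. Inequalities of this kind, including their persistence
when the inverse temperature is raised, are studied for product systems in
\cite{ALN}. A perturbation to states of Gibbs type is used in \cite{LN} and
\cite[Section~3]{ALN} to construct KMS-states. What we add is the observation
that such a perturbation also proves uniqueness, by way of \eqref{bound}.

\smallskip\noindent (ii) Inequality \eqref{bound} also shows that the action
on $(\A_f,\mu_\beta)$, $\beta\in(0,1]$, has type III$_1$. This fact is part of
\cite[Theorem~5]{BC}; the proof in \cite{N2} uses the prime number theorem,
which we can avoid. By \cite{CT}, the assertion is that the action
$q(v,x)=(v+\log q,qx)$ on $(\RR\times\A_f,dv\otimes d\mu_\beta)$ is ergodic.

Let $F$ be a bounded invariant Borel function. After convolving in $v$ with a
smooth compactly supported approximate unit, we may assume that $F$ is smooth
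in $v$, and that $F$ and its $v$-derivatives $F'$, $F''$ are bounded by a
constant $C$. Fix $v\in\RR$ and a residue class $Z=a+m\R$, and put
$f(x)=\one_Z(x)F'(v,x)$. For $x\in\R$ the set $\{n\in\N: nx\in Z\}$ is either
empty, in which case $f_s(x)=0$, or a progression $\{r+jl: j\ge0\}$ with
$r,l\in\N$. In the latter case invariance gives
\[
f_s(x)=\sum_{j\ge0}g(r+jl),\qquad
g(t)=t^{-s}F'(v-\log t,x)=-t^{1-s}\frac{d}{dt}F(v-\log t,x).
\]
The sum differs from $l^{-1}\int_r^\infty g(t)\,dt$ by at most
$\int_1^\infty|g'(t)|\,dt\le C(s+1)/s\le2C$, and integration by parts gives
$|\int_r^\infty g(t)\,dt|\le2C$. Thus $|f_s|\le4C$ for all $s>1$, and
\eqref{bound} forces $\int_ZF'(v,x)\,d\mu_\beta(x)=0$. As $v$ and $Z$ are
arbitrary, $F'=0$ almost everywhere on $\RR\times\R$, and by invariance on
$\RR\times\A_f$. So $F$ agrees almost everywhere with an invariant function of
$x$ alone, which is essentially constant by the Proposition.

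\end{document}
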